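\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\tX}{\tilde{\mathcal X}}
\newcommand{\tY}{\tilde{\mathcal Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tx}{\tilde{x}}

\title[The Lerch transcendent from a fixed contour]{The Lerch Transcendent:\\ Analytic Continuation and Monodromy from a Fixed Contour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M35, Secondary: 33B30}

\begin{document}

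\begin{abstract}
Lagarias and Li proved that the Lerch transcendent
$\Phi(s,z,c)=\sum_{n\ge 0} z^n(n+c)^{-s}$ has a multivalued analytic
continuation in all three variables, which becomes single-valued on a
two-step solvable covering, and they computed its monodromy. This paper
gives a short self-contained proof. One application of the residue theorem
on a rectangle writes $\Phi$ as a finite sum of elementary functions plus an
integral that is single-valued on an arbitrarily large convex set in the
variables $(s,\log z,c)$. The continuation, the solvability, and a closed
formula for the monodromy along every loop are read off from this identity.
We also identify the monodromy group as
$(\ZZ\wr\ZZ)\times\bigoplus_{n\ge0}\ZZ$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the {\em Lerch transcendent}
\begin{equation}\label{series}
\Phi(s,z,c):=\sum_{n=0}^{\infty}\frac{z^n}{(n+c)^s}.
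\end{equation}
The series is holomorphic for $s\in\CC$, $|z|<1$, $\Re(c)>0$. Setting
$z=e^{2\pi i a}$ gives the Lerch zeta function, and $z\Phi(s,z,1)$ is the
polylogarithm of order $s$. Lagarias and Li \cite{LL3} continued $\Phi$ as a
multivalued function to the manifolds
\begin{align*}
\sN&:=\CC\times(\CC\smallsetminus\{0,1\})\times(\CC\smallsetminus\ZZ),\\
\sN^{\sharp}&:=\CC\times(\CC\smallsetminus\{0,1\})\times(\CC\smallsetminus\ZZ_{\le0}).
\end{align*}
They showed that the second commutator subgroup of the fundamental group acts
trivially on it, and they gave formulas for the monodromy. Our object is to
derive all of this from a single identity.

\subsection{Analytic continuation in three complex variables}

Put $w=\log z$. For each integer $N\ge1$ the identity is
\begin{equation}\label{intro}
\Phi=\sum_{n=0}^{N-1}\frac{z^n}{(n+c)^s}
+\Gamma(1-s)\Big(\sum_{|k|\le N}e^{c(2\pi ik-w)}(2\pi ik-w)^{s-1}+R_N(s,w,c)\Big).
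\end{equation}
Here $R_N$ is an integral over a contour that does not depend on $(s,w,c)$.
It is holomorphic on a convex set $B_N$, and these sets exhaust $\CC^3$.
Any given path stays in some $B_N$, so to continue $\Phi$ along it one only
has to continue finitely many logarithms. The two steps of the solvable
covering are also visible in \eqref{intro}: first one takes $\log z$, and
then one takes $\log(2\pi ik-\log z)$ and $\log(n+c)$.

\subsection{Prior work}

The proof of Lagarias and Li runs through three papers. In \cite{LL2} they
continue the Lerch zeta function by combining the series, Euler's integral
over deformed contours, the functional equations of \cite{LL1}, and a
differential-difference equation. They compute the monodromy on generators,
show that it is abelian, and then remove the singularities at
$c\in\ZZ_{\ge1}$. In \cite[Sect.~3]{LL3} they transfer these results to the
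variable $z$ by lifting generators and by an induction on word length.

Single-valued continuations in three variables were given by Kanemitsu,
Katsurada and Yoshimoto \cite{KKY00} and by Kozuma \cite{Ko22}. Kozuma splits
Euler's integral and subtracts a Taylor polynomial from its integrand. He
obtains explicit formulas on cut domains, and relates them to the multivalued
continuation by gluing; his theorems do not address the solvable covering. For
$c=1$ and $s\notin\ZZ$, Costin and Garoufalidis \cite{CG09} found the monodromy
from the jump across $[1,\infty)$. Continuation in $z$ alone belongs to the
classical theory of Leau and Lindel\"of (see \cite{Li05} and the survey
\cite[Sect.~5]{Be26}), and the multivaluedness of $\Phi$ was discussed by Barnes
\cite{Ba06}.

The ingredients of \eqref{intro} are classical. Collecting residues of a
Hankel integral is Riemann's method, which Lerch \cite{Le87} applied to
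\eqref{series}. Collecting all the residues gives the Lindel\"of--Wirtinger
expansion (see \cite{NRV15}), an infinite sum of the terms indexed by $k$ in
\eqref{intro}. The term $k=0$ is the singular part of the expansion at $z=1$ in
\cite[Sect.~1.11]{Er53}. Splitting off the first $N$ terms of the series is also
standard, and is done in \cite[Sect.~7]{LL3} and \cite{Ko22}.

The closest antecedent of our argument is \cite[Remark~2.3]{CG09}. There the
monodromy of the polylogarithm is read off from the infinite expansion, for
non-integer $s$ with $\Re(s)<0$. This cannot be done in three variables,
because the factors $e^{2\pi ikc}$ make the expansion diverge whenever $c$ is
not real.

\subsection{Present work}

The point of this paper is to stop after finitely many residues, and to keep
the remainder on a contour that is fixed in the coordinate $t$ in which the
poles are $2\pi i\ZZ$. This has three effects.
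\begin{enumerate}
\item[(i)] All three variables are continued at once. No functional equation,
recursion in $s$, or deformation of a contour along a path is needed, and the
points $c\in\ZZ_{\ge1}$ never appear as singularities.
\item[(ii)] The monodromy along an arbitrary loop is given by winding numbers.
Solvability follows without generators or calculations with words.
\item[(iii)] The only tools are Hankel's formula for $1/\Gamma$, the residue
theorem and the identity theorem. No result on the Lerch function is quoted.
\end{enumerate}
The whole proof occupies Sections \ref{sec31}--\ref{sec33}. The remainder of
the paper translates the formulas and draws some consequences.

\section{Summary of main results}\label{sec2}

Throughout, $\sX$ denotes either $\sN$ or $\sN^{\sharp}$, with base point
$x_0=(\frac12,-1,\frac12)$. Let $G=\pi_1(\sX,x_0)$, and let $(\tX,\tx_0)$ be the
universal cover, consisting of homotopy classes of paths from $x_0$. Paths are
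composed from left to right, and we do not distinguish a loop from its class.
As in \cite{LL3}, for $\tau\in G$ and a function $f$ on $\tX$ we put
$$
(Q_\tau f)(x):=f(\tau x),\qquad M_\tau f:=Q_\tau f-f .
$$
Thus $Q_\tau f$ is the branch of $f$ reached along $\tau$, and
$Q_{\sigma\tau}=Q_\tau Q_\sigma$. The $M_\tau f$ are the {\em monodromy
functions} of $f$. We identify the simply connected domain
$$
\sD:=\CC\times(\CC\smallsetminus\RR_{\ge0})\times\{c: 0<\Re(c)<1\}
$$
with its lift through $\tx_0$. The series \eqref{series} converges on
$\sU:=\sD\cap\{|z|<1\}$.

Let $r(\tau)$ be the winding number about $0$ of the $z$-coordinate of $\tau$,
and let $H\subset G$ be the kernel of $r$.

\begin{theorem}\label{thA}
{\em (Analytic Continuation and Solvable Covering)}
Let $\sX=\sN$ or $\sX=\sN^{\sharp}$.

(1) There is a holomorphic function $\tZ$ on $\tX$ that equals $\Phi$ on $\sU$.

(2) One has $M_\tau\tZ\equiv0$ for all $\tau$ in the normal subgroup $[H,H]$,
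which contains the second commutator subgroup $G''$. Hence $\tZ$ is
single-valued on the regular covering $\tX/G''$ of $\sX$, whose group $G/G''$
is two-step solvable.
\end{theorem}

This comprises Theorems 2.1, 2.2, 3.5(3) and 3.6 of \cite{LL3}. Part (1) is
proved in Section \ref{sec32} and part (2) in Section \ref{sec33}.

To state the monodromy we need some elementary functions. Since $\tX$ is
simply connected, every nowhere vanishing holomorphic function on it has a
holomorphic logarithm. We therefore have on $\tX$ the functions
$$
w=\log z,\qquad \ell_k=\log(2\pi ik-w)\quad(k\in\ZZ),\qquad
\lambda_n=\log(n+c)\quad(n\ge0).
$$
Here $2\pi ik-w\ne0$ because $z\ne1$. We normalize them so that on $\sD$ one has
$0<\Im(w)<2\pi$, and $\ell_k$, $\lambda_n$ are principal values. Put
\begin{equation}\label{uv}
u_k:=e^{c(2\pi ik-w)+(s-1)\ell_k},\qquad v_n:=z^ne^{-s\lambda_n}.
\end{equation}

Let $y_n(\tau)$ be the winding number about $-n$ of the $c$-coordinate of
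$\tau$. Along a loop $\sigma\in H$ the function $w$ traces a closed curve; let
$h_k(\sigma)$ be its winding number about $2\pi ik$. Let $Z_0$ be the loop
$z=-\frac14-\frac34e^{i\theta}$, $0\le\theta\le2\pi$, with $s=c=\frac12$. It has
$r(Z_0)=1$, so for any $\tau\in G$ we may define
$h_k(\tau):=h_k(\tau Z_0^{-r(\tau)})$.

\begin{theorem}\label{thB}
{\em (Monodromy Along an Arbitrary Loop)}
Let $\tau\in G$ have winding numbers $r,h_k,y_n$. Then on $\tX$
\begin{equation}\label{mono}
M_\tau\tZ=\sum_{k\in\ZZ}\Gamma(1-s)\big(e^{2\pi ih_ks}-1\big)u_{k-r}
+\sum_{n\ge0}\big(e^{-2\pi iy_ns}-1\big)v_n .
\end{equation}
Both sums are finite, and their coefficients are entire in $s$. Moreover
\begin{equation}\label{monouv}
Q_\tau u_k=e^{2\pi ih_ks}u_{k-r},\qquad Q_\tau v_n=e^{-2\pi iy_ns}v_n .
\end{equation}
\end{theorem}

This is proved in Section \ref{sec33}. In Section \ref{sec34} we check that it
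contains the monodromy formulas of \cite[Theorems 3.4 and 3.5]{LL3}.

Our last result, proved in Section \ref{sec4}, shows that
Theorem \ref{thA}(2) is sharp.

\begin{theorem}\label{thC}
{\em (Monodromy Group)}
For $\sX=\sN^{\sharp}$, the elements of $G$ that fix every branch of $\tZ$ are
exactly those of $[H,H]$, and
$$
G/[H,H]\simeq(\ZZ\wr\ZZ)\times\bigoplus_{n\ge0}\ZZ .
$$
\end{theorem}

Here $\ZZ\wr\ZZ=(\bigoplus_{k\in\ZZ}\ZZ)\rtimes\ZZ$, with $\ZZ$ acting by shifts.
This group is not nilpotent, which confirms an assertion made without proof in
\cite[Remark 3.7]{LL3}.

\medskip
\noindent{\bf Remark on notation.}
Complex powers in the integrals below take their principal values, with a cut
along $(-\infty,0]$. Boundaries of regions are positively oriented. Theorem
numbers in \cite{LL3} refer to the version dated November 16, 2015.

\section{Analytic continuation of the Lerch transcendent}\label{sec3}

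\subsection{A finite residue formula}\label{sec31}

We use Hankel's formula \cite[Sect.~12.22]{WW27}: if
$S=\{\xi:\Re(\xi)<\alpha,\ \beta<\Im(\xi)<\beta'\}$ is a half-strip containing
$0$, then
\begin{equation}\label{hankel}
\frac1{2\pi i}\int_{\partial S}e^{\xi}\xi^{s-1}\,d\xi=\frac1{\Gamma(1-s)}
\qquad\text{for all } s\in\CC .
\end{equation}
For $N\ge1$ put $T=(2N+1)\pi$ and
$$
S_N:=\{t:\Re(t)<T,\ |\Im(t)|<T\},\qquad
B_N:=\CC\times S_N\times\{c:\Re(c)>-N\}.
$$
For $(s,w,c)\in B_N$ define
\begin{equation}\label{RN}
R_N(s,w,c):=\frac1{2\pi i}\int_{\partial S_N}
e^{c(t-w)}(t-w)^{s-1}\frac{e^{Nt}}{1-e^t}\,dt .
\end{equation}

\begin{lemma}\label{key}
The function $R_N$ is holomorphic on $B_N$, and on $\sU$
\begin{equation}\label{finite}
\frac{\Phi}{\Gamma(1-s)}=\frac1{\Gamma(1-s)}\sum_{n=0}^{N-1}v_n
+\sum_{|k|\le N}u_k+R_N(s,w,c).
\end{equation}
\end{lemma}

\begin{proof}
For $w\in S_N$ the cut $w+(-\infty,0]$ lies inside $S_N$, and $e^t\ne1$ on
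$\partial S_N$. So the integrand is holomorphic in $(s,w,c)$. On the horizontal
sides $e^t$ is negative, so $|1-e^t|>1$. As $\Re(c)+N>0$, the integrand decays
exponentially there, uniformly on compact subsets of $B_N$. Thus $R_N$ is
holomorphic.

On $\sU$ we have $\Re(w)<0$ and $0<\Im(w)<2\pi$. Both sides of \eqref{finite} are
holomorphic in $c$, so we may assume that $c$ is real, $0<c<1$. The half-strip
$S':=\{t\in S_N:\Re(t)<\frac12\Re(w)\}$ contains $w$. Substituting
$\xi=(n+c)(t-w)$ in \eqref{hankel} gives
$$
\frac1{2\pi i}\int_{\partial S'}e^{c(t-w)}(t-w)^{s-1}e^{nt}\,dt
=\frac{v_n}{\Gamma(1-s)} .
$$
On $\partial S'$ the factor $e^{c(t-w)}(t-w)^{s-1}$ is absolutely integrable and
$|e^t|\le e^{\Re(w)/2}<1$, so we may sum over $n\ge N$ under the integral sign.
Hence the integral \eqref{RN}, taken over $\partial S'$ instead of $\partial S_N$,
equals $(\Phi-\sum_{n<N}v_n)/\Gamma(1-s)$.

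The two contours differ by the boundary of the rectangle
$\frac12\Re(w)\le\Re(t)\le T$, $|\Im(t)|\le T$. In this rectangle $\Re(t-w)>0$,
so the only singularities of the integrand are the simple poles $t=2\pi ik$,
$|k|\le N$, with residues $-u_k$. The residue theorem gives \eqref{finite}.
\end{proof}

\subsection{Multivalued continuation}\label{sec32}

\begin{proof}[Proof of Theorem \ref{thA}(1)]
Consider the map $p=(s,w,c):\tX\to\CC^3$, and let $\sV_N$ be the connected
component of $p^{-1}(B_N)$ containing $\tx_0$. These open sets increase with $N$.
They contain $\sU$, since $\sU\cup\{\tx_0\}$ is connected and maps into $B_1$.
They exhaust $\tX$, since the image under $p$ of any path from $\tx_0$ is
compact and so lies in some $B_N$.

The right side of \eqref{finite} is a holomorphic function $\Psi_N$ on $\sV_N$.
By Lemma \ref{key}, $\Psi_{N+1}=\Psi_N$ on $\sU$, and hence on $\sV_N$. So the
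$\Psi_N$ define one holomorphic function $\Psi$ on $\tX$, equal to
$\Phi/\Gamma(1-s)$ on $\sU$.

Write $\tX=\CC\times\tY$, where $s$ is the first coordinate and $\tY$ is
connected. The poles of $\Gamma(1-s)$ are simple and lie at the integers
$m\ge1$. For such $m$, the function $\Psi(m,\cdot)$ vanishes on a nonempty open
subset of $\tY$, because $\Phi$ is holomorphic on $\sU$. It therefore vanishes
on all of $\tY$. Thus $\tZ:=\Gamma(1-s)\Psi$ is holomorphic on $\tX$, and it
equals $\Phi$ on $\sU$.
\end{proof}

\subsection{Monodromy functions}\label{sec33}

\begin{proof}[Proof of Theorem \ref{thA}(2) and Theorem \ref{thB}]
First let $\sigma\in H$. Then $Q_\sigma$ fixes $s,w,c$, and it adds
$2\pi ih_k$ to $\ell_k$ and $2\pi iy_n$ to $\lambda_n$. This gives
\eqref{monouv} for $\sigma$.

Choose $N$ so that the lift of $\sigma$, a path from $\tx_0$ to $\sigma\tx_0$,
lies in $\sV_N$. Its image under $p$ is a loop in the convex set $B_N$, so
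$h_k=0$ for $|k|>N$ and $y_n=0$ for $n\ge N$. For $x$ near $\tx_0$, the formula
$$
\tZ=\sum_{n=0}^{N-1}v_n+\Gamma(1-s)\Big(\sum_{|k|\le N}u_k+R_N\circ p\Big)
$$
holds both at $x$ and at $\sigma x$. Subtract the two. The terms $R_N$ cancel
because $p(\sigma x)=p(x)$, and what remains is \eqref{mono} for $\sigma$. It
holds near $\tx_0$, and hence on $\tX$. Its coefficients are entire because
$e^{2\pi ih_ks}-1$ vanishes at the poles of $\Gamma(1-s)$.

The winding numbers $h_k,y_n:H\to\ZZ$ are homomorphisms, so they vanish on
$[H,H]$. Hence $M_\sigma\tZ\equiv0$ for $\sigma\in[H,H]$. Since $H$ is normal with
$G/H\simeq\ZZ$, the subgroup $[H,H]$ is normal in $G$, and $G'\subset H$ gives
$G''\subset[H,H]$. This proves Theorem \ref{thA}(2).

Next consider $Z_0$. Apart from its endpoints it lies in $|z|<1$, where the
series \eqref{series} is single-valued. So $Q_{Z_0}\tZ=\tZ$, and clearly
$Q_{Z_0}v_n=v_n$. Along $Z_0$ the function $w$ increases by $2\pi i$, while
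$\Re(2\pi ik-w)\ge0$, so that $\ell_k$ remains a principal value. Therefore
$Q_{Z_0}\ell_k=\ell_{k-1}$ and $Q_{Z_0}u_k=u_{k-1}$.

A general element of $G$ is $\tau=\sigma Z_0^{r}$ with $\sigma\in H$, and $\tau$ has
the same $h_k$ and $y_n$ as $\sigma$. Since $Q_\tau=Q_{Z_0}^{\,r}Q_\sigma$, applying
$Q_{Z_0}^{\,r}$ to the formulas for $\sigma$ gives \eqref{mono} and \eqref{monouv}
for $\tau$.
\end{proof}

\subsection{Formulas for the homotopy generators}\label{sec34}

We now write Theorem \ref{thB} in the notation of \cite{LL3}. The loop $Z_1$
runs from $z=-1$ through the upper half-plane to a point near $z=1$, circles
$1$ counterclockwise, and returns the same way. Along it $w$ runs from $\pi i$
to a point near $0$, circles $0$, and returns. So the loop
$X_k:=Z_0^kZ_1Z_0^{-k}\in H$ has $h_k=1$, and all its other winding numbers
vanish. The loop $Y_n$ is formed in the same way about $c=n$. Its only nonzero
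winding number is $y_{-n}=1$ if $n\le0$, and it has none if $n\ge1$. Thus for
$j\in\ZZ$ we have $M_{Z_0^j}\tZ=0$ and
\begin{align}
M_{X_k^j}\tZ&=\Gamma(1-s)\big(e^{2\pi ijs}-1\big)u_k,\label{Xk}\\
M_{Y_n^j}\tZ&=\begin{cases}
(e^{-2\pi ijs}-1)\,z^{-n}(c-n)^{-s}&\text{if } n\le0,\\
0&\text{if } n\ge1.\end{cases}\label{Yn}
\end{align}
With $a=w/2\pi i$, the functions used in \cite{LL3} are given on $\sD$ by
$$
f_k=e^{2\pi ikc}z^{-c}\cdot\begin{cases}
e^{\pi i(s-1)}(k-a)^{s-1}&\text{if } k\ge1,\\
(a-k)^{s-1}&\text{if } k\le0.\end{cases}
$$
Since $0<\Re(a)<1$ on $\sD$, in both cases
$u_k=(2\pi)^{s-1}e^{-\pi i(s-1)/2}f_k$. The reflection formula gives
$\Gamma(1-s)(e^{2\pi is}-1)=2\pi ie^{\pi is}/\Gamma(s)$, so \eqref{Xk} with $j=1$
becomes
$$
M_{X_k}\tZ=-\frac{(2\pi)^se^{\pi is/2}}{\Gamma(s)}\,f_k .
$$
By \eqref{monouv} we also have $Q_{Z_0}^{\,j}f_k=f_{k-j}$ and $Q_{Y_n}f_k=f_k$, and
$Q_{Z_1}f_k=f_k$ for $k\ne0$. These are the formulas of
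\cite[Theorem 3.4]{LL3}.

The first sum in \eqref{mono} depends only on the $z$-coordinate of $\tau$. The
second depends only on its $c$-coordinate, and by \eqref{Yn} it equals
$\sum_{n\ge0} M_{Y_{-n}^{y_n}}\tZ$. This gives parts (1) and (2) of
\cite[Theorem 3.5]{LL3}. The group $\Gamma'$ in part (3) of that theorem is our
$[H,H]$.

\begin{rem}
The relation $Q_{Z_1}f_k=f_k$ is stated in \cite[Theorem 3.4(i-b)]{LL3} for all
$k$. The case $k=0$ must be excluded, since $Q_{Z_1}f_0=e^{2\pi is}f_0$.
\end{rem}

\section{Monodromy spaces and the monodromy group}\label{sec4}

Termwise differentiation of \eqref{series} shows that on $\sU$, and hence on
$\tX=\CC\times\tY$,
$$
\Big(z\frac{\partial}{\partial z}+c\Big)\tZ(s,\cdot)=\tZ(s-1,\cdot),\qquad
\frac{\partial}{\partial c}\tZ(s,\cdot)=-s\,\tZ(s+1,\cdot).
$$
Consequently $(z\frac{\partial}{\partial z}+c)\frac{\partial}{\partial c}\tZ=-s\tZ$.
These operators and the shifts of $s$ commute with every $Q_\tau$, so the
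monodromy functions satisfy the same equations. This is
\cite[Theorem 4.1]{LL3}.

For fixed $s$, let $\sW_s$ be the span of the branches $Q_\tau\tZ$ restricted to
$\{s\}\times\tY$. The next result is \cite[Theorem 2.4]{LL3}, with the zero
functions $M_{Y_n}\tZ$, $n\ge1$, omitted from the list given there.

\begin{theorem}\label{thW}
{\em (Monodromy Spaces)} The space $\sW_s$ has the following basis.
\begin{enumerate}
\item[(i)] If $s\notin\ZZ$: the functions $\tZ$, $u_k$ $(k\in\ZZ)$ and $v_n$ $(n\ge0)$.
\item[(ii)] If $s\in\ZZ_{\ge1}$: the functions $\tZ$ and $u_k$ $(k\in\ZZ)$.
\item[(iii)] If $s\in\ZZ_{\le0}$: the function $\tZ$ alone.
\end{enumerate}
\end{theorem}

\begin{proof}
For $s\in\ZZ$ the coefficients of the $v_n$ in \eqref{mono} vanish. The coefficient
of $u_{k-r}$ vanishes for $s\in\ZZ_{\le0}$, and it equals
$2\pi i(-1)^mh_k/(m-1)!$ for $s=m\ge1$. With \eqref{Xk} and \eqref{Yn}, this shows
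that the listed functions lie in $\sW_s$ and span it.

In case (i) the $u_k$ and $v_n$ are independent, because by \eqref{monouv} they
are eigenvectors of $H$ with distinct characters. In case (ii) the functions
$z^cu_k=e^{2\pi ikc}(2\pi ik-w)^{m-1}$ are independent as functions of $c$. In both
cases $\tZ$ is not a finite combination of the others, since for large $k$ the
operator $M_{X_k}$ annihilates such a combination but not $\tZ$. In case (iii),
$\tZ\ne0$ by \eqref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The group $H$ is the fundamental group of the covering
$\CC\times(\CC\smallsetminus2\pi i\ZZ)\times(\CC\smallsetminus\ZZ_{\le0})$ of
$\sN^{\sharp}$, with coordinates $(s,w,c)$. So $H/[H,H]$ is free abelian on the
$X_k$ $(k\in\ZZ)$ and $Y_{-n}$ $(n\ge0)$, with coordinates $h_k$ and $y_n$. We have
$G=H\rtimes\langle Z_0\rangle$, and conjugation by $Z_0$ sends $X_k$ to $X_{k+1}$
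and fixes each $Y_{-n}$. This gives the structure of $G/[H,H]$.

The subgroup $[H,H]$ is normal and fixes $\tZ$, so it fixes every branch.
Conversely, suppose that $\tau$ fixes every branch, and take $s$ real and
irrational. By \eqref{mono} and Theorem \ref{thW}(i), all $h_k(\tau)$ and
$y_n(\tau)$ vanish. Also $\tau$ fixes $u_0\in\sW_s$, whereas $Q_\tau u_0=u_{-r}$ by
\eqref{monouv}. Hence $r=0$, and $\tau\in[H,H]$.
\end{proof}

\begin{rem}
A small loop about $z=0$, $z=1$, $z=\infty$ or $c=-n$ $(n\ge0)$ has infinite
order in $G/[H,H]$. So each hypersurface omitted from $\sN^{\sharp}$ is a genuine
branch locus.
\end{rem}

\begin{rem}
For $s=m\ge1$ the function $Li_m(z,c):=z\tZ(m,z,c)$ is single-valued in $c$, by
\eqref{mono}. Put $b_j:=z^{1-c}w^j/j!$. Then $Q_{Z_0}$ fixes $Li_m$, the operator
$Q_{Z_1}$ fixes each $b_j$, and
$$
Q_{Z_1}Li_m=Li_m-2\pi i\,b_{m-1},\qquad
Q_{Z_0}b_j=e^{-2\pi ic}\sum_{q=0}^j\frac{(2\pi i)^q}{q!}\,b_{j-q}.
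$$
In the basis $Li_m,b_{m-1},\dots,b_0$ these are the monodromy matrices of the
deformed polylogarithm in \cite[Theorem 2.9]{LL3}.
\end{rem}

\section{Further directions}

(1) The remainder $R_N$ is holomorphic across $w\in2\pi i\ZZ$ and $c\in\ZZ$ within
$B_N$. For $s\notin\ZZ_{\ge1}$, the singular behavior of $\tZ$ near $z=1$ and $c=-n$ is
therefore carried by the explicit terms of \eqref{intro}. This may be useful for
the problem of renormalized limits on singular strata raised in
\cite[Sect.~9]{LL3}.

(2) Lemma \ref{key} uses little about the kernel $1/(1-e^t)$ beyond its geometric
series and its poles. It would be interesting to carry out the same argument for
Lerch functions of Barnes type, whose kernels have several families of poles,
possibly of higher order.

\end{document}
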